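\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\simplex}{\triangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\chains}{N}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{HH}

\title{Cochain algebras of toric and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

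\begin{abstract}
For every prime $p$ we construct a smooth projective toric variety whose cochain algebra is not formal in characteristic $p$, and hence not formal over the integers. We prove the same for the flag manifold of a simply connected compact simple Lie group at each of its torsion primes. Both results follow from an obstruction to formality that rests on the coherent commutativity of the Alexander--Whitney product, which we make explicit using acyclic models.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

A space is formal over a ring $R$ if its algebra of $R$-valued cochains is quasi-isomorphic, as a differential graded associative algebra, to its cohomology.
For such a space the cohomology ring can replace the cochains in homological algebra, for instance when computing the homology of loop spaces.
Compact K\"ahler manifolds are formal in characteristic zero \cite{DGMS}.
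In positive characteristic, formality fails for some projective surfaces \cite{Eke}, arrangement complements \cite{Mat} and planar configuration spaces \cite{Sal}, all of which have cohomology in odd degrees.

Toric manifolds, that is, smooth complete toric varieties, have free cohomology generated in degree two, and what was known about their formality was positive.
Panov and Ray proved that they are rationally formal, as are all quasitoric manifolds \cite{PR}.
Their Borel constructions are formal over $\Z$ by work of Notbohm--Ray \cite{NR} and Franz \cite{Fra}.
The weight arguments of Cirici--Horel \cite{CH} and Drummond-Cole--Horel \cite{DCH} remove the obstructions to formality modulo $p$ in a range that grows with $p$.
Whether toric manifolds themselves are formal over $\Z$ has, to our knowledge, remained open.

Our main goal is to answer this question, in the negative and at every prime.
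In \S\ref{ss:nonformal} we prove that \emph{for every prime $p$ there is a smooth projective toric variety of complex dimension $2p+2$ that is not formal over any field of characteristic $p$, nor over $\Z$}.
It is the top stage of an explicit tower of $\CP^1$-bundles
\[
X_{2p+2} \to \dots \to X_2 \to X_1 = \CP^1.
\]
We deduce in \S\ref{ss:blowups} that every smooth projective toric variety of dimension $N$ has an equivariant blow-up that is not formal in any characteristic $p$ with $2p+2 \leq N$.

Let us turn to flag manifolds, where the question matters in modular representation theory.
Riche, Soergel and Williamson proved that the extension algebra of parity sheaves on a flag manifold is formal in large characteristic \cite{RSW}, and Achar and Riche extended their formality theorem to good characteristic \cite{AR}.
We show in \S\ref{ss:flags} that it cannot be extended to all characteristics: \emph{if $G$ is a simply connected compact simple Lie group with $p$-torsion in its cohomology, then neither $G/T$ nor the extension algebra of its parity sheaves is formal in characteristic $p$}.
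This covers every bad prime except $2$ in type $C$ and $3$ in type $G_2$.
We do not decide those two cases, nor do we determine the least dimension of a toric manifold that is not formal at a given prime.

Both results come from one obstruction, established in \S\ref{ss:obstruction}.
Let $X$ have even cohomology, and let $t_1, \dots, t_r$ be classes of degree two satisfying a quadratic relation $Q(t) = 0$.
Applying a Steenrod operation to the relation shows that there is an integral class $z$ with
\[
p z = \sum_i t_i^p \, \frac{\partial Q}{\partial t_i}(t).
\]
We prove that if $X$ is formal in characteristic $p$, then the reduction of $z$ vanishes on the torus bundle over $X$ with Chern classes $t_1, \dots, t_r$.
The proof takes place in a Hochschild complex.
There the suspension of $z$ is zero for universal reasons, and the grading of a formal algebra turns this into the vanishing of $z$ itself.
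To return from the Hochschild complex to cochains we need the product to be coherently commutative.
Here we use acyclic models, with a contraction that is a special case of a construction of Medina-Mardones, Pizzi and Salvatore \cite{MPS}, who build on \cite{Med}: the chains of a standard multisimplex carry a join product, which generates the higher homotopies of the Alexander--Whitney coproduct.

Several other ingredients have a history.
On the torus bundle, $z$ becomes a class $\beta \rP^1 u$, which Kraines identified with a Massey power \cite{Kra}.
Testing formality with a grading derivation goes back to Kaledin \cite{Kal}.
Our towers are modeled on Bott--Samelson varieties, viewed as toric manifolds following Grossberg--Karshon \cite{GK}, and their choice was guided by Kitchloo's computation of the torsion in Kac--Moody groups of rank two \cite{Kit}.
The passage to blow-ups is in the spirit of the domination theorem of \cite{MSZ} in characteristic zero.

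\section{Cochains and Hochschild complexes}\label{s:cochains}

\subsection{Multisimplicial chains}\label{ss:chains}

A $k$-fold multisimplicial set is a presheaf on the $k$-th power of the simplex category.
The normalized chains of a representable one are
\[
\chains(\simplex^{n_1, \dots, n_k}) = \chains(\simplex^{n_1}) \ot \dots \ot \chains(\simplex^{n_k}).
\]
The tensor product of the Alexander--Whitney structures extends by colimits to a coassociative coproduct $\Delta$, with counit $\epsilon$, on the chains $\chains(X)$ of any multisimplicial set.
We write $\chains^*(X; R)$ for the dual algebra with coefficients in $R$.
The Eilenberg--Zilber map from $\chains(X)$ to the chains of the diagonal simplicial set is a quasi-isomorphism of coalgebras \cite[\S3.2]{MPS}.
Thus the following notion depends only on the homotopy type of $X$, and we will represent spaces by simplicial sets unless we say otherwise.

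\begin{definition}
A space $X$ is \textit{formal over $R$} if $\chains^*(X; R)$ is connected to $\rH^*(X; R)$ by a zig-zag of quasi-isomorphisms of differential graded associative $R$-algebras.
\end{definition}

A space with free integral cohomology that is formal over $\Z$ is formal over $\F_p$.
To see this, choose a cofibrant algebra with quasi-isomorphisms to the cochains and to the cohomology, and reduce these three torsion-free complexes modulo $p$.

Throughout, $\kk$ is a field of characteristic $p > 0$.

\subsection{Join contraction}\label{ss:join}

On $\chains(\simplex^n)$, the join with the initial vertex is the map
\[
h[v_0, \dots, v_q] = [0, v_0, \dots, v_q],
\]
understood to be zero if $v_0 = 0$.
It satisfies $\partial h + h \partial = \id - \pi$, where $\pi(c) = \epsilon(c)[0]$.
For the multisimplicial join product of \cite[\S2.5]{MPS}, the join with the initial vertex of $\simplex^{n, \dots, n}$, with $k+1$ factors, is
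\[
J = \sum_{i=0}^{k} \pi^{\ot i} \ot h \ot \id^{\ot (k-i)}.
\]
It satisfies $\partial J + J \partial = \id - \pi^{\ot (k+1)}$, so $\partial J c = c$ for every cycle $c$ of positive degree.
A monotone surjection $[n] \to [n']$ preserves the initial vertex, so the chain map it induces commutes with $J$.

\subsection{Cyclic operations}\label{ss:cyclic}

Let $Y$ be a simplicial set.
For $k \geq 1$ consider the maps
\[
\delta^0, \dots, \delta^k \colon \chains(Y)^{\ot k} \to \chains(Y)^{\ot (k+1)}
\]
defined as follows.
Numbering the factors from $0$, the map $\delta^i$ applies $\Delta$ to the $i$-th factor if $i < k$.
The map $\delta^k$ is $\delta^0$ followed by moving the initial factor to the end, with the Koszul sign.
By coassociativity, $\delta = \sum_i (-1)^i \delta^i$ satisfies $\delta \delta = 0$.

\begin{lemma}\label{l:cyclic}
There are natural linear maps $\rho_k \colon \chains(Y) \to \chains(Y)^{\ot (k+1)}$ of degree $k$, with $\rho_0 = \id$, such that
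\[
\partial \rho_k - (-1)^k \rho_k \partial = \delta \rho_{k-1} \qquad (k \geq 1).
\]
\end{lemma}

\begin{proof}
Assume $\rho_0, \dots, \rho_{k-1}$ are defined and put $\varphi = \delta \rho_{k-1}$.
Then $\partial \varphi = (-1)^{k-1} \varphi \partial$, which is clear for $k = 1$ and follows from $\delta \delta = 0$ for $k > 1$.
Assume also that $\rho_k$ is defined, and has the required properties, on chains of degree less than $n$.
Let $e_n$ be the top simplex of $\simplex^n$.
The chain
\[
c = \varphi(e_n) + (-1)^k \rho_k(\partial e_n) \ \in \ \chains(\simplex^{n, \dots, n})
\]
is a cycle of degree $n + k - 1$.
This degree is positive unless $(n, k) = (0, 1)$, in which case $c = 0$.
So $\rho_k(e_n) = Jc$ satisfies the required identity, and we extend it to all $n$-simplices using characteristic maps.
A codegeneracy $\simplex^n \to \simplex^{n-1}$ sends $e_n$ to zero in normalized chains.
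Hence it sends $c$ to zero, and also $Jc$.
Therefore $\rho_k$ vanishes on degenerate simplices and is well defined.
\end{proof}

The map $\rho_1$ is a cup-$1$ coproduct.

\subsection{Hochschild complex}\label{ss:hochschild}

Let $A$ be a differential graded algebra and $M$ an $A$-bimodule.
The \textit{Hochschild complex} is
\[
\CH(A; M) = \bigoplus_{k \geq 0} M \ot A^{\ot k},
\]
where cohomological degrees in the $k$-th summand are lowered by $k$.
On that summand the differential is $b + (-1)^k d$, where $d$ is the differential of the tensor product and $b = \sum_{i=0}^k (-1)^i d_i$.
The face $d_i$ multiplies the factors in positions $i$ and $i+1$ if $i < k$, and $d_k$ moves the last factor to the front and multiplies it with $M$.
For torsion-free complexes over a principal ideal domain, $\CH$ preserves quasi-isomorphisms in both variables.
The projection to the normalized complex, where tensors with a factor $1 \in A$ are set to zero, is a quasi-isomorphism.

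For a simplicial map $f \colon Y \to X$ we write
\[
\CH(f; R) = \CH\big(\chains^*(X; R); \chains^*(Y; R)\big)
\]
and denote its cohomology by $\HH^*(f; R)$.
This is natural with respect to ring homomorphisms and commutative squares.
There are two natural maps
\[
\eta \colon \rH^n(Y; R) \to \HH^n(f; R),
\qquad
\sigma \colon \rH^n(X; R) \to \HH^{n-1}(f; R).
\]
The first is induced by the inclusion of the summand $k = 0$.
The second, the \textit{suspension}, is induced by $x \mapsto 1 \ot x$.
It is well defined because $b(1 \ot x) = f^*x - f^*x = 0$.

\begin{proposition}\label{p:retraction}
The map $\eta$ is injective.
\end{proposition}

\begin{proof}
Let $r_k \colon \chains^*(Y) \ot \chains^*(X)^{\ot k} \to \chains^*(Y)$ apply $f^*$ to the last $k$ factors and then the dual of $\rho_k$.
The faces $d_i$ of the Hochschild complex of $\chains^*(Y)$ are dual to the maps $\delta^i$.
So Lemma~\ref{l:cyclic} gives
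\[
d\, r_k - (-1)^k r_k\, d = \pm\, r_{k-1} b,
\]
with a sign depending only on $k$.
After multiplying each $r_k$ with $k \geq 1$ by a suitable sign, they assemble into a chain map $\CH(f; R) \to \chains^*(Y; R)$ that is the identity on the summand $k = 0$.
\end{proof}

\subsection{Formal algebras}\label{ss:formal}

We now describe the constraint that formality places on the suspension.

\begin{theorem}\label{t:euler}
Let $f \colon Y \to X$ be a simplicial map, where $X$ is connected, formal over $\kk$, and has no $\kk$-cohomology in odd degrees.
If $z \in \rH^{2j}(X; \kk)$ satisfies $\sigma(z) = 0$, then $j \cdot f^* z = 0$.
\end{theorem}

\begin{proof}
Give $\rH^{2i}(X; \kk)$ weight $i$, and let $B \to \rH^*(X; \kk)$ be the cobar-bar resolution.
The algebra $B$ is cofibrant and inherits the weight grading.
Multiplication by the weight is a derivation $E$ of $B$ that commutes with the differential.
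By formality and cofibrancy there is a quasi-isomorphism of algebras $\phi \colon B \to \chains^*(X; \kk)$.
It makes $M = \chains^*(Y; \kk)$ a $B$-bimodule and induces a quasi-isomorphism $\CH(B; M) \to \CH(f; \kk)$.

Define an operator $\iota_E$ of degree $1$ on $\CH(B; M)$ by
\[
\iota_E(m \ot x_1 \ot \dots \ot x_k) = m \cdot E(x_1) \ot x_2 \ot \dots \ot x_k,
\]
and by zero if $k = 0$.
For $k \geq 2$ the Leibniz rule gives $\iota_E(d_0 - d_1) = -d_0\, \iota_E$, and $\iota_E\, d_i = d_{i-1} \iota_E$ for $i \geq 2$.
It follows that $\iota_E$ anticommutes with the differential of $\CH(B; M)$.

The cohomology of $B$ in degree $2j$ has weight $j$, so there is a cocycle $\tilde z \in B$ of weight $j$ with $[\phi \tilde z] = z$.
By hypothesis $1 \ot \tilde z$ is a coboundary.
Hence so is $\iota_E(1 \ot \tilde z) = j \cdot f^* \phi \tilde z$.
This says that $\eta(j \cdot f^* z) = 0$, and Proposition~\ref{p:retraction} applies.
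\end{proof}

\section{An obstruction to formality}\label{s:obstruction}

We fix a prime $p$ and a quadratic form $Q \in \Z[t_1, \dots, t_r]$, and we set
\[
P = \sum_{i=1}^r t_i^p \, \frac{\partial Q}{\partial t_i}.
\]
To evaluate these polynomials on cochains we choose an order of the factors in each monomial.
We write $\beta$ for the Bockstein and $\rP^1$ for the first Steenrod power, with the convention $\rP^1 = \mathrm{Sq}^2$ if $p = 2$.
On reductions of integral classes $\rP^1$ is a derivation, and $\rP^1 t = t^p$ in degree two.
Thus $\rP^1 Q \equiv P$ modulo $p$ in the cohomology of $K(\Z, 2)^r$.

\subsection{Universal quadratic relation}\label{ss:universal}

Let $U$ be the simplicial set whose $n$-simplices are the tuples $(t_1, \dots, t_r, c)$ of normalized integral cochains on $\simplex^n$, where the $t_i$ are $2$-cocycles and $dc = Q(t)$.
It is the pullback of the standard path fibration over $K(\Z, 4)$ along $Q$, so there is a fibration
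\[
K \xrightarrow{\ \kappa \ } U \to K(\Z, 2)^r.
\]
The fiber $K = K(\Z, 3)$ is defined by $t = 0$, and its fundamental class $\iota$ transgresses to $Q$.
The simplicial set $U$ has a single simplex in each dimension up to $1$, and $K$ has a single simplex in each dimension up to $2$.
We also write $t_i$ for the tautological cocycles on $U$, which vanish on $K$.

Let $\tilde\kappa \colon \tilde U \to U$ be obtained by adding to the data $1$-cochains $s_i$ with $d s_i = t_i$.
Then $\tilde U$ fibers over a contractible simplicial set, with fiber $K$ over $s = 0$.
So $K \subseteq \tilde U$ is a weak equivalence over $U$.

Suppose that classes $t_1, \dots, t_r \in \rH^2(X; \Z)$ satisfy $Q(t) = 0$.
A choice of representing cocycles and of a primitive $c$ defines a map $X \to U$.
The pullback
\[
f \colon Y = X \times_U \tilde U \to X
\]
is a model of the principal torus bundle with Chern classes $t_1, \dots, t_r$.
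The class $\iota$ pulls back to a class $u \in \rH^3(Y; \Z)$, which transgresses to $Q$ in the fibration $Y \to X \to K(\Z, 2)^r$.

\begin{lemma}\label{l:class}
There is a class $z \in \rH^{2p+2}(U; \Z)$ with $pz = P(t)$ whose restriction to $K$ reduces modulo $p$ to $\pm \beta \rP^1 \iota$.
\end{lemma}

\begin{proof}
The connecting homomorphism of the pair $(U, K)$ sends $\iota$ to $Q(t)$, so it sends $\pm \rP^1 \iota$ to $P(t) \in \rH^{2p+2}(U, K; \F_p)$.
Hence there is an integral cochain $e$ on $U$ such that $de \equiv P(t)$ modulo $p$ and $e|_K$ represents $\pm \rP^1 \iota$ modulo $p$.
The cocycle $(P(t) - de)/p$ restricts to $-de/p$ on $K$, and its class has both properties.
\end{proof}

\subsection{Loop space}\label{ss:loop}

We will use three classical facts.
By Cartan's computation \cite{Car}, the cohomology of $K(\Z, 3)$ over $\Z_{(p)}$ in degrees at most $2p+1$ is free on $1$ and $\iota$.
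By Adams' theorem \cite{Ada}, the cobar construction on the chains of a simply connected space computes the Pontryagin ring of its loop space; in finite type, the bar construction on cochains computes the dual.
By the Milnor--Moore theorem \cite{MM}, the rational Pontryagin ring is the enveloping algebra of the rational homotopy Lie algebra.

The loop map $\Omega Q \colon K(\Z, 1)^r \to K(\Z, 3)$ is null-homotopic because $Q$ is decomposable.
Therefore $\Omega U$ is homotopy equivalent to $(S^1)^r \times \CP^\infty$, and its homology is free of finite type.

\begin{lemma}\label{l:torsion-free}
The module $\HH^{2p+1}(\kappa; \Z_{(p)})$ is torsion-free.
\end{lemma}

\begin{proof}
All coefficients are $\Z_{(p)}$.
The normalized Hochschild complex is the tensor product of $\chains^*(K)$ with the bar construction on $\chains^*(U)$, and both are non-negatively graded.
Its differential differs from that of the tensor product by the two outer faces $d_0$ and $d_k$.
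These raise the degree in $\chains^*(K)$ by at least $3$.
Filtering by this degree gives a first quadrant spectral sequence
\[
E_2^{i,j} = \rH^i(K) \ot \rH^j(\Omega U) \ \Longrightarrow \ \HH^{i+j}(\kappa).
\]
For $i \leq 2p+1$ only the columns $i = 0$ and $i = 3$ are nonzero, and they are free.
It suffices to show that the differential $E_3^{0,j} \to E_3^{3,j-2}$ vanishes.
Indeed, $\HH^{2p+1}(\kappa)$ is then an extension of a submodule of $E_2^{0,2p+1}$ by a submodule of $E_2^{3,2p-2}$.

This differential is induced by the outer faces.
Evaluated on a fundamental $3$-cycle of $K$, these remove the first and the last letter of a bar word.
So the differential is, up to sign, the transpose of the map
\[
\rH_{j-2}(\Omega U) \to \rH_j(\Omega U), \qquad \gamma \mapsto \chi \gamma - \gamma \chi,
\]
where $\chi \in \rH_2(\Omega U)$ is the image of a generator of $\rH_2(\Omega K)$.
The class $\chi$ is spherical, and the Lie algebra $\pi_*(\Omega U) \ot \Q$ is concentrated in degrees $1$ and $2$.
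Hence $\chi$ is central in $\rH_*(\Omega U; \Q)$.
Since $\rH_*(\Omega U)$ is torsion-free, $\chi$ is central there as well.
\end{proof}

\begin{proposition}\label{p:suspension}
The suspension $\sigma(z) \in \HH^{2p+1}(\tilde\kappa; \Z_{(p)})$ is zero.
\end{proposition}

\begin{proof}
Restriction from $\tilde U$ to $K$ is an isomorphism on $\HH^*$, so we may work with $\kappa$.
If $x$ and $y$ are cocycles of even degree on $U$ that vanish on $K$, then
\[
b(1 \ot x \ot y) = \kappa^* x \ot y - 1 \ot xy + \kappa^* y \ot x = -1 \ot xy,
\]
so $\sigma[xy] = 0$.
Every monomial of $P(t)$ is such a product.
Thus $p \, \sigma(z) = \sigma(P(t)) = 0$, and $\sigma(z) = 0$ by Lemma~\ref{l:torsion-free}.
\end{proof}

\subsection{The obstruction}\label{ss:obstruction}

Combining the above with \S\ref{ss:formal} we obtain the following.

\begin{theorem}\label{t:obstruction}
Let $X$ be a connected space with no $\kk$-cohomology in odd degrees, and let $t_1, \dots, t_r \in \rH^2(X; \Z)$ satisfy $Q(t) = 0$.
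Let $f \colon Y \to X$ and $u \in \rH^3(Y; \Z)$ be as in \S\ref{ss:universal}.
There is a class $z \in \rH^{2p+2}(X; \Z)$ such that
\[
pz = P(t)
\qquad \text{and} \qquad
f^* z = \pm \beta \rP^1 u \ \in \ \rH^{2p+2}(Y; \F_p).
\]
If $X$ is formal over $\kk$, then $\beta \rP^1 u = 0$.
\end{theorem}

\begin{proof}
Let $z$ be the pullback of the class of Lemma~\ref{l:class}.
The commutative square formed by $f$ and $\tilde\kappa$, together with the homomorphism $\Z_{(p)} \to \kk$, induces a map
\[
\HH^*(\tilde\kappa; \Z_{(p)}) \to \HH^*(f; \kk).
\]
By Proposition~\ref{p:suspension}, $\sigma(z) = 0$ in the target.
If $X$ is formal over $\kk$, Theorem~\ref{t:euler} gives $(p+1) f^* z = 0$ in $\rH^*(Y; \kk)$.
Since $p + 1 = 1$ in $\kk$ and $\rH^*(Y; \F_p) \to \rH^*(Y; \kk)$ is injective, the claim follows.
\end{proof}

For manifolds and binary forms the obstruction can be detected by an intersection number.

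\begin{corollary}\label{c:criterion}
Let $X$ be a closed connected oriented manifold with no integral cohomology in odd degrees, and let $x, y \in \rH^2(X; \Z)$ satisfy $Q(x, y) = 0$.
Let $z$ be the integral class with $pz = P(x, y)$.
Suppose that, for some finite field $\F$ of characteristic $p$, there is $\lambda \in \rH^*(X; \F)$ with
\[
\lambda x = \lambda y = 0
\qquad \text{and} \qquad
\int_X \lambda z \neq 0.
\]
Then $X$ is not formal over any field of characteristic $p$, nor over $\Z$.
\end{corollary}

\begin{proof}
The cohomology of $X$ is free, so $z$ is unique.
By hypothesis its reduction modulo $p$ is not in the ideal $(x, y)$.
Consider the mod $p$ Serre spectral sequence of the $T^2$-bundle $f \colon Y \to X$.
The image of the second differential in the bottom row is the ideal $(x, y)$.
The third differential vanishes because it changes the parity of the base degree, and there are no later ones.
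So $f^* z \neq 0$, and we conclude by Theorem~\ref{t:obstruction} and \S\ref{ss:chains}.
\end{proof}

\section{Toric and flag manifolds}\label{s:applications}

We now exhibit manifolds on which the obstruction does not vanish.
The first three subsections define a family of towers of projective lines, select the right tower for each prime, and compute an intersection number on it.
The fourth and fifth draw the consequences for toric manifolds, and the sixth treats flag manifolds.
We finish by listing the examples for small primes.

\subsection{Bott towers}\label{ss:towers}

Fix an integer $n$ and consider the form
\[
Q(x, y) = x^2 - nxy + ny^2.
\]
It is invariant under the reflections
\[
s_1(x, y) = (ny - x, \, y), \qquad s_2(x, y) = (x, \, x - y).
\]
We define varieties $X_j$ with classes $x_j, y_j \in \rH^2(X_j; \Z)$, omitting pullbacks from the notation.
Let $X_0$ be a point, with $x_0 = y_0 = 0$.
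Write $L(\alpha)$ for the line bundle with first Chern class $\alpha$, and $\xi$ for the first Chern class of the tautological subbundle on a bundle of lines.
For $j$ odd, set
\[
X_j = \mathbb{P}\big(L(x_{j-1}) \oplus L(n y_{j-1} - x_{j-1})\big),
\qquad (x_j, y_j) = (\xi, y_{j-1}),
\]
and for $j$ even, set
\[
X_j = \mathbb{P}\big(L(y_{j-1}) \oplus L(x_{j-1} - y_{j-1})\big),
\qquad (x_j, y_j) = (x_{j-1}, \xi).
\]
Every line bundle on a toric manifold can be made equivariant, so $X_j$ is a smooth projective toric variety of complex dimension $j$.

On $\mathbb{P}(L(\alpha) \oplus L(\alpha'))$ we have $(\xi - \alpha)(\xi - \alpha') = 0$.
This gives $Q(x_j, y_j) = Q(x_{j-1}, y_{j-1})$ for both parities of $j$, and therefore
\[
Q(x_j, y_j) = 0.
\]
Integration along the fiber sends a polynomial $F(\xi)$ to $-(F(\alpha) - F(\alpha'))/(\alpha - \alpha')$.
Consequently, for $m$ even and $F(x, y)$ homogeneous of degree $m$,
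\begin{equation}\label{e:integral}
\int_{X_m} F(x_m, y_m) = (\partial_1 \partial_2)^{m/2} F,
\end{equation}
where
\[
\partial_1 F = \frac{F - s_1 F}{2x - ny},
\qquad
\partial_2 F = \frac{F - s_2 F}{2y - x}.
\]

\subsection{Admissible integers}\label{ss:admissible}

Let $\cO$ be the ring of integers of the unramified quadratic extension of $\Q_p$.
Its maximal ideal is $p\cO$ and its residue field is $\F_{p^2}$.

\begin{definition}
The integer $n$ is \textit{admissible} for $p$ if there is $\zeta \in \cO^\times$ with $\zeta + \zeta^{-1} = n - 2$ such that $\zeta$ has order $p+1$ modulo $p$ and $\zeta^{p+1} \not\equiv 1$ modulo $p^2$.
\end{definition}

\begin{lemma}\label{l:admissible}
Every prime has an admissible integer.
\end{lemma}

\begin{proof}
Choose $\bar\zeta \in \F_{p^2}^\times$ of order $p+1$.
Then $\bar\zeta^{-1} = \bar\zeta^p \neq \bar\zeta$, and $\bar\zeta + \bar\zeta^{-1}$ lies in $\F_p$.
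Choose $n$ with $n - 2 \equiv \bar\zeta + \bar\zeta^{-1}$.
By Hensel's lemma, $\bar\zeta$ has lifts $\zeta$ and $\zeta'$ with $\zeta + \zeta^{-1} = n - 2$ and $\zeta' + \zeta'^{-1} = n + p - 2$.
They differ modulo $p^2$, while $\bar\zeta$ has only one lift to a $(p+1)$-st root of unity in $\cO/p^2$.
So $n$ or $n + p$ is admissible.
\end{proof}

Assume from now on that $n$ is admissible.
The elements $1 + \zeta$ and $\zeta - \zeta^{-1}$ are units, so the linear forms
\[
v = x - (1 + \zeta) y, \qquad w = (1 + \zeta^{-1}) y - x
\]
are a basis of $\cO x \oplus \cO y$.
Since $1 + \zeta$ and $1 + \zeta^{-1}$ have both sum and product equal to $n$, we have $Q = -vw$.
Direct substitution gives
\begin{align*}
s_1 v &= w, & s_1 w &= v, & v - w &= 2x - ny, \\
s_2 v &= \zeta w, & s_2 w &= \zeta^{-1} v, & v - \zeta w &= -(1 + \zeta)(2y - x).
\end{align*}

\begin{lemma}\label{l:P}
In $\cO[x, y]$ we have $P \equiv v^{p+1} + w^{p+1}$ modulo $p$.
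\end{lemma}

\begin{proof}
Let $\theta$ be the $\cO$-linear derivation with $\theta x = x^p$ and $\theta y = y^p$, so that $P = \theta Q$.
Since $\zeta^p \equiv \zeta^{-1}$, we have $\theta v \equiv -w^p$ and $\theta w \equiv -v^p$.
Now apply $\theta$ to $Q = -vw$.
\end{proof}

\subsection{Integration}\label{ss:integration}

We regard $v$ and $w$ as classes in $\rH^2(X_m; \cO)$ by substituting $(x_m, y_m)$ for $(x, y)$.

\begin{proposition}\label{p:integral}
For $m \geq 2$ even, $\int_{X_m} v^m$ is a unit of $\cO$ times $\prod_{k=1}^{m-1} (1 - \zeta^k)$.
In particular, it is a unit times $p$ for $m = 2p+2$.
\end{proposition}

\begin{proof}
The operators $\partial_1$ and $\partial_2$ commute with multiplication by the invariant $Q$, so they act on $\cO[v, w]/(vw)$.
In this ring, for $k \geq 2$ and $\alpha, \alpha' \in \cO$,
\begin{align*}
\partial_1(\alpha v^k + \alpha' w^k) &= (\alpha - \alpha')\,(v^{k-1} + w^{k-1}), \\
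\partial_2(\alpha v^k + \alpha' w^k) &= -(1 + \zeta)(\alpha - \zeta^{-k} \alpha')\,(v^{k-1} + \zeta^{k-1} w^{k-1}),
\end{align*}
and $\partial_1(\alpha v + \alpha' w) = \alpha - \alpha'$.
We apply \eqref{e:integral} to $v^m$.
The first operator $\partial_2$ produces a unit times $v^{m-1} + \zeta^{m-1} w^{m-1}$.
After that, in odd degree $k$ the operator $\partial_1$ acts on $v^k + \zeta^k w^k$ and contributes the factor $1 - \zeta^k$.
In even degree $k$ the operator $\partial_2$ acts on $v^k + w^k$ and contributes $-(1 + \zeta)(1 - \zeta^{-k})$, which is a unit times $1 - \zeta^k$.
This proves the first claim.

For $1 \leq k \leq 2p+1$ the element $1 - \zeta^k$ is a unit unless $k = p+1$.
In that case it is a unit times $p$, because $n$ is admissible.
\end{proof}

\subsection{Non-formality}\label{ss:nonformal}

We can now prove our main result.

\begin{theorem}\label{t:toric}
Let $p$ be a prime and $n$ an admissible integer for $p$.
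The smooth projective toric variety $X_{2p+2}$ is not formal over any field of characteristic $p$, nor over $\Z$.
\end{theorem}

\begin{proof}
Write $X = X_{2p+2}$.
In $\rH^*(X; \cO)$ we have $vw = 0$, so Lemma~\ref{l:P} gives
\[
pz = \alpha v^{p+1} + \alpha' w^{p+1}
\]
for some units $\alpha, \alpha' \in \cO$.
Put $\lambda = v^{p+1}$.
Then $\lambda w = 0$, and $\lambda v = \alpha^{-1} p z v$ is divisible by $p$.
So the reduction of $\lambda$ modulo $p$ annihilates $v$ and $w$, and hence $x_{2p+2}$ and $y_{2p+2}$.
On the other hand,
\[
p \int_X \lambda z = \alpha \int_X v^{2p+2}.
\]
By Proposition~\ref{p:integral} the right side is a unit times $p$, so $\int_X \lambda z$ is a unit.
Corollary~\ref{c:criterion} applies with $\F = \F_{p^2}$.
\end{proof}

\subsection{Blow-ups}\label{ss:blowups}

We use the following theorem of De Concini and Procesi \cite{DP}.
Given two complete smooth fans in the same lattice, finitely many star subdivisions of two-dimensional cones turn the first into a refinement of the second.
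Each such subdivision is a blow-up along a smooth invariant subvariety.

\begin{theorem}\label{t:blowups}
Every smooth projective toric variety $V$ of complex dimension $N$ has an iterated blow-up along invariant subvarieties that is not formal in any characteristic $p$ with $2p+2 \leq N$.
\end{theorem}

\begin{proof}
For each such prime, let $X$ be the variety of Theorem~\ref{t:toric} and identify the lattice of $X \times \CP^{N-2p-2}$ with that of $V$.
Subdividing successively, we obtain one blow-up $V'$ with a morphism of degree one to each of these products.
Fix $p$, let $g \colon V' \to X$ be the resulting map, and let $e \in \rH^*(V'; \Z)$ be the pullback of the class of a point of $\CP^{N-2p-2}$.
With $\lambda$ and $z$ as in the previous proof,
\[
\int_{V'} e \cdot g^* \lambda \cdot g^* z = \int_X \lambda z.
\]
So Corollary~\ref{c:criterion} applies to the pullbacks of $x_{2p+2}$ and $y_{2p+2}$ and to the class $e \cdot g^* \lambda$.
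\end{proof}

The variety $(\CP^1)^N$ is formal over $\Z$.
Indeed, it is the realization of the $N$-fold multisimplicial set given by the external product of copies of $\simplex^2/\partial\simplex^2$, whose cochain algebra has zero differential.
Thus integral formality is not a birational invariant of toric manifolds of dimension at least $6$.

\subsection{Flag manifolds}\label{ss:flags}

Let $G$ be a simply connected compact simple Lie group with maximal torus $T$, and let $x_3$ generate $\rH^3(G; \Z)$.
We recall from \cite{MT} that $\rH^*(G; \Z)$ has $p$-torsion exactly in the following cases:
\[
\begin{array}{ll}
p = 2: & \mathrm{Spin}(k) \text{ for } k \geq 7, \ G_2, \ F_4, \ E_6, \ E_7, \ E_8, \\
p = 3: & F_4, \ E_6, \ E_7, \ E_8, \\
p = 5: & E_8.
\end{array}
\]
In each of them $\beta \rP^1 x_3$ is nonzero in $\rH^{2p+2}(G; \F_p)$.
For $p = 2$ this class is $x_3^2$.

\begin{theorem}\label{t:flags}
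If $\rH^*(G; \Z)$ has $p$-torsion, then $G/T$ is not formal over any field of characteristic $p$, nor over $\Z$.
\end{theorem}

\begin{proof}
The cohomology of $G/T$ is free and concentrated in even degrees.
Let $t_1, \dots, t_r$ be a basis of $\rH^2(BT; \Z)$, and let $Q \in \rH^4(BT; \Z)$ be the transgression of $x_3$ in the fibration $G \to G/T \to BT$.
Then $Q(t) = 0$ on $G/T$, and the associated torus bundle is $G \to G/T$.
The transgression is injective on $\rH^3(G; \Z)$ because $\rH^3(G/T; \Z) = 0$.
Hence $u = x_3$, and Theorem~\ref{t:obstruction} applies.
\end{proof}

\begin{corollary}
Suppose that $\rH^*(G; \Z)$ has $p$-torsion, and let $\mathcal{E}$ be the direct sum of the indecomposable parity sheaves on $G/T$ for the Bruhat stratification, with coefficients in $\kk$.
The derived endomorphism algebra of $\mathcal{E}$ is not formal.
\end{corollary}

\begin{proof}
Call this algebra $A$.
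Since $G/T$ is smooth, a shift of the constant sheaf is a summand of $\mathcal{E}$.
So $\chains^*(G/T; \kk)$ is quasi-isomorphic to the derived endomorphism algebra of a summand of the free $A$-module of rank one.
If $A$ were formal, this would be quasi-isomorphic to $e \, \rH^*(A) \, e$ with zero differential, for an idempotent $e$.
That contradicts Theorem~\ref{t:flags}.
\end{proof}

\subsection{Small primes}\label{ss:examples}

The varieties of Theorem~\ref{t:toric} have the explicit cohomology ring
\[
\Z[\xi_1, \dots, \xi_{2p+2}] \, \big/ \, \big( (\xi_j - \xi_{j-2})(\xi_j + \xi_{j-2} - c_j \xi_{j-1}) \big)_{1 \leq j \leq 2p+2},
\]
where $\xi_{-1} = \xi_0 = 0$, and $c_j$ equals $n$ for $j$ odd and $1$ for $j$ even.
To test whether $n$ is admissible, divide the cyclotomic polynomial $\Phi_{p+1}(\zeta)$ by the power of $\zeta$ that makes it a polynomial $\Psi$ in $\tau = \zeta + \zeta^{-1}$.
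Then $n$ is admissible if $p$ divides $\Psi(n-2)$ exactly once.
For example:
\[
\begin{array}{c|cccccc}
p & 2 & 3 & 5 & 7 & 11 & 13 \\ \hline
\Psi(\tau) & \tau + 1 & \tau & \tau - 1 & \tau^2 - 2 & \tau^2 - 3 & \tau^3 - \tau^2 - 2\tau + 1 \\
n & 3 & 5 & 8 & 5 & 7 & 5 \\
\Psi(n-2) & 2 & 3 & 5 & 7 & 22 & 13 \\
\dim_{\mathbb{C}} X_{2p+2} & 6 & 8 & 12 & 16 & 24 & 28
\end{array}
\]
For $p = 2$ and $n = 3$ the reflections $s_1$ and $s_2$ generate the Weyl group of $G_2$.
The smallest toric example is thus a Bott--Samelson model of the smallest flag manifold in Theorem~\ref{t:flags}.

\end{document}
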